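# Gaussian common information at every accuracy and every Rényi order above one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sula and Gastpar computed the common information of two Gaussian vectors when a positive rate of conditional dependence is allowed. We extend their formula to all scales of allowed dependence. For a scalar pair with correlation $\rho$, reducing the conditional mutual information of $n$ samples to $e^{-nE}$ costs exactly $\frac{\rho}{1+\rho}\sqrt{1-e^{-2E}}$ nats per sample beyond Wyner's common information. We also compute the Rényi common information of two Gaussian vectors for every order above one. For any number of terminals, we show that Gaussian auxiliaries are optimal for orders in $(1,2]$, and for all higher orders under a symmetry assumption. Without that assumption they can be strictly suboptimal.

## 1. Background and results

### 1.1 What was known

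Logarithms are natural. Sula and Gastpar [1] studied Wyner's relaxation [2],
$$C_\gamma(X;Y)=\inf\{I(X,Y;V): I(X;Y|V)\le\gamma\}.$$
For Gaussian vectors they proved that a jointly Gaussian $V$ is optimal, that $C_\gamma$ is continuous in $\gamma\geq0$, and that $C_{n\gamma}(X^n;Y^n)=nC_\gamma(X;Y)$ for i.i.d. copies. For scalars with correlation $\rho\in[0,1)$, their main theorem is
$$C_\gamma=\frac12\log^+\left(\frac{1+\rho}{1-\rho}\cdot\frac{1-\sqrt{1-e^{-2\gamma}}}{1+\sqrt{1-e^{-2\gamma}}}\right).\tag{1}$$
The case $\gamma=0$ is due to Xu, Liu and Chen [3]. Yu [4] later found the full mutual information region of a scalar Gaussian pair.

Formula (1) is exact, but it measures dependence only on the scale $n$. Two operational quantities measure finer scales. We define them for a source $X=(X_1,\dots,X_k)$ with density $\nu$. Throughout, a *product law* is a product over the $k$ terminals.

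**Relaxed common entropy.** Let $G_n(\varepsilon)$ be the infimum of $H(W)$ over discrete $W$, jointly distributed with $X^n\sim\nu^n$, such that
$$\sum_w p_w\,D(P_w\|\mu_w)\le\varepsilon .$$
Here $p_w=\Pr(W=w)$, $P_w$ is the law of $X^n$ given $W=w$, and $\mu_w$ is the product of its $k$ marginals. For a pair, the constraint is $I(X^n;Y^n|W)\le\varepsilon$. The exact common information [5] is $\lim G_n(0)/n$.

**Rényi common information** [6,7]. Let $T_\alpha$ be the infimum of the rates $R$ for which there are uniform mixtures $P^{(n)}$ of at most $e^{nR}$ product laws with Rényi divergence $D_\alpha(P^{(n)}\|\nu^n)\to0$. Define $\widetilde T_\alpha$ by requiring only $D_\alpha=o(n)$. Then $\widetilde T_\alpha\le T_\alpha$, and both are nondecreasing in $\alpha$.

The strongest previous result for Gaussian sources is the endpoint
$$\lim_n G_n(0)/n=T_\infty=C_0+\frac{\rho}{1+\rho}\tag{2}$$
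for a scalar pair. Yu and Tan [7] proved the upper bound, and Yu [8] proved the lower bound in August 2026. Yu [9] then proved a two-terminal additivity theorem, which also yields this endpoint for vector pairs.

Determining $T_\alpha$ for $\alpha>1$ is posed as an open problem in [10, §11.1.1]. It was solved for doubly symmetric binary sources in [11]. To my knowledge, no finite order $\alpha>1$ had been determined for a correlated Gaussian source, nor had the rate of $G_n(e^{-nE})$ for $0<E<\infty$.

### 1.2 Two Gaussian vectors

Let $(X,Y)$ be Gaussian with nonsingular covariance and canonical correlations $\rho_j$. Put $a_j=\rho_j/(1+\rho_j)$, and recall that $C_0=\sum_j\frac12\log\frac{1+\rho_j}{1-\rho_j}$.

**Theorem 1.** Let $\varepsilon_n\ge0$ satisfy $\varepsilon_n/n\to\gamma\in[0,\infty)$ and $-\frac1n\log\varepsilon_n\to E\in[0,\infty]$. Then
$$\lim_{n\to\infty}\frac{G_n(\varepsilon_n)}n=C_\gamma+\max\Big\{\sum_j a_jr_j:\ 0\le r_j\le1,\ \prod_j(1-r_j^2)\ge e^{-2E}\Big\}.$$
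For a scalar pair the limit is
$$C_\gamma+\frac{\rho}{1+\rho}\sqrt{1-e^{-2E}}.$$

The case $E=0$ is the operational form of (1), and $\varepsilon_n=0$ gives (2). The whole range between them is new.

**Theorem 2.** For every $\alpha=1+s\in(1,\infty)$,
$$T_\alpha=\widetilde T_\alpha=C_0+\sum_j\Big(a_jr_j+\frac1{2s}\log(1-r_j^2)\Big),\qquad r_j=\frac{2sa_j}{1+\sqrt{1+4s^2a_j^2}}.$$

### 1.3 Any number of terminals

Write $\varphi_K$ for the density of $N(0,K)$. Let $\nu=\varphi_\Sigma$ on $\mathbb R^d=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_k}$, with $\Sigma\succ0$. Let $[K]$ denote the block-diagonal part of a matrix $K$. Set
$$J=\Sigma^{-1},\qquad A=J-[J],\qquad \mathcal S=\{S:\ S=[S],\ 0\prec S\preceq\Sigma\},$$
$$F(K)=\frac12\log\frac{\det\Sigma}{\det[K]}+\frac12\operatorname{tr}(AK),\qquad \tau(K)=\frac12\log\frac{\det[K]}{\det K}.$$
For $K\succ0$ we have $\tau(K)=D(\varphi_K\|\varphi_{[K]})$. For $\alpha=1+s$, define
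$$\Phi_s(S)=\max_{K\succeq0,\ [K]=S}\big(F(K)-\tau(K)/s\big),\qquad \Gamma_\alpha=\inf_{S\in\mathcal S}\Phi_s(S).$$
The term $\tau/s$ is omitted when $s=\infty$. The quantity $\Gamma_\alpha$ is the $k$-terminal form of the Yu–Tan upper bound [6,7], restricted to jointly Gaussian auxiliaries.

Call the source *homogeneous* if invertible linear maps at the terminals split it into independent layers of the following kind. Each layer gives one scalar to each terminal, and its covariance $\Sigma_l$ is invariant under a transitive group of permutations of the terminals. Circulant and equicorrelated covariances are examples. In these coordinates put $S_*=\bigoplus_l\lambda_{\min}(\Sigma_l)I_k$.

**Theorem 3.**

(a) For every $\Sigma\succ0$ and $1<\alpha\le2$, we have $T_\alpha=\widetilde T_\alpha=\Gamma_\alpha$.

(b) For a homogeneous source and $1<\alpha\le\infty$, we have $T_\alpha=\widetilde T_\alpha=\Gamma_\alpha=\Phi_s(S_*)$. If $-\frac1n\log\varepsilon_n\to E\in(0,\infty]$, then
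$$\lim_n G_n(\varepsilon_n)/n=\max\{F(K):K\succeq0,\ [K]=S_*,\ \tau(K)\le E\}.\tag{3}$$

**Theorem 4.** There is a Gaussian source with finitely many scalar terminals such that $T_\alpha<\Gamma_\alpha$ for all sufficiently large $\alpha\le\infty$. Its exact common information is also strictly less than $\Gamma_\infty$.

**Methods.** Couplings in the converse, truncated random codes, and splitting off a remainder come from Yu and Tan [6,7]. Dyadic decomposition comes from Li and El Gamal [12]. Passing correlated Gaussians through transport maps is in the spirit of Rioul [13] and Bai, Wu and Özgür [14]. The main new step is Lemma 5. It gives a sharp coupling whose likelihood ratio is controlled by a fixed Gaussian one, and this control is what reaches exponentially small dependence.

## 2. Lower bounds

Boldface denotes $n$-letter vectors. Matrices act on each letter, and inner products are summed over the letters. We identify laws with their densities.

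We use the theorems of Brenier [15] and Talagrand [16] in the following form. If $Z\sim N(0,I_p)$ and $D(\mu\|\varphi_I)<\infty$, there is a map $\Psi$ with $\Psi(Z)\sim\mu$ and $\mathbb E|\Psi(Z)-Z|^2\le2D(\mu\|\varphi_I)$. Expanding both sides and changing coordinates gives, for $Z\sim N(0,C)$ on $\mathbb R^p$, a map with $\Psi(Z)\sim\mu$ and
$$\mathbb E\langle\Psi(Z),C^{-1}Z\rangle\ge p+h(\mu)-h(Z).\tag{4}$$

Call $K\succ0$ *certified* if $S=[K]\in\mathcal S$ and there is $\Theta\succeq0$ such that $B=A+[\Theta]$ satisfies
$$\Theta(\Sigma-S)=0,\qquad [BK]=I,\qquad B\succeq0.\tag{5}$$
For such $K$, define
$$\phi(\mathbf x)=\frac n2\log\frac{\det\Sigma}{\det S}+\frac12\langle\mathbf x,(J-\Theta)\mathbf x\rangle .$$
By (5), $\operatorname{tr}(\Theta\Sigma)=\operatorname{tr}([\Theta]K)=d-\operatorname{tr}(AK)$. Hence
$$\mathbb E_{\nu^n}\phi=nF(K).\tag{6}$$

**Lemma 5.** Let $K$ be certified, and let $\mu=\bigotimes_i\mu_i$ satisfy $D(\mu\|\nu^n)<\infty$. There is a map $\Psi(\mathbf z)=(\Psi_1(\mathbf z_1),\dots,\Psi_k(\mathbf z_k))$ that sends $\varphi_S^n$ to $\mu$ and sends $\varphi_K^n$ to a coupling $Q$ of the $\mu_i$ with
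$$\mathbb E_Q\log\frac{\mu}{\nu^n}\ge\mathbb E_\mu\phi .$$

*Proof.* Each $\mu_i$ has finite second moment and finite entropy. Choose $\Psi_i$ by (4), sending $\varphi_{S_i}^n$ to $\mu_i$. Let $\mathbf Z\sim\varphi_K^n$, let $\mathbf m$ be the mean of $\mu$, and put $\mathbf Y=\Psi(\mathbf Z)-\mathbf m$.

Since $\mu$ is the product of the marginals of $Q$,
$$\mathbb E_Q\langle\mathbf x,J\mathbf x\rangle=\mathbb E_\mu\langle\mathbf x,J\mathbf x\rangle+\mathbb E\langle\mathbf Y,A\mathbf Y\rangle,$$
$$\mathbb E_\mu\langle\mathbf x,\Theta\mathbf x\rangle=\langle\mathbf m,\Theta\mathbf m\rangle+\mathbb E\langle\mathbf Y,[\Theta]\mathbf Y\rangle .$$
As $\Theta\succeq0$, it follows that
$$\mathbb E_Q\langle\mathbf x,J\mathbf x\rangle\ge\mathbb E_\mu\langle\mathbf x,(J-\Theta)\mathbf x\rangle+\mathbb E\langle\mathbf Y,B\mathbf Y\rangle.\tag{7}$$

The identity $[BK]=I$ gives $\mathbb E\langle\mathbf Z,B\mathbf Z\rangle=nd$ and $\mathbb E[(B\mathbf Z)_i\mid\mathbf Z_i]=S_i^{-1}\mathbf Z_i$. Also, $\mathbf Y_i$ is a function of $\mathbf Z_i$. Expanding $\langle\mathbf Y-\mathbf Z,B(\mathbf Y-\mathbf Z)\rangle\ge0$ and applying (4), we get
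$$\tfrac12\mathbb E\langle\mathbf Y,B\mathbf Y\rangle\ge\sum_i\mathbb E\langle\mathbf Y_i,S_i^{-1}\mathbf Z_i\rangle-\tfrac{nd}2\ge h(\mu)-\tfrac n2\log\det(2\pi S).\tag{8}$$
Finally,
$$\mathbb E_Q\log\frac\mu{\nu^n}=-h(\mu)+\tfrac n2\log\det(2\pi\Sigma)+\tfrac12\mathbb E_Q\langle\mathbf x,J\mathbf x\rangle.$$
Substituting (7) and (8) proves the lemma. ∎

**Proposition 6.** Let $K$ be certified.

(a) $\widetilde T_{1+s}\ge F(K)-\tau(K)/s$ for $0<s<\infty$.

(b) If $E>\tau(K)$, then $\liminf_n G_n(e^{-nE})/n\ge F(K)$.

*Proof.* (a) Let $P=\frac1M\sum_j\mu^{(j)}$ be a mixture of product laws with $D_\alpha(P\|\nu^n)=o(n)$. Since $P^\alpha\ge M^{-\alpha}\sum_j(\mu^{(j)})^\alpha$, Jensen's inequality gives
$$\log M+D_\alpha(P\|\nu^n)\ge\frac1M\sum_jD_\alpha(\mu^{(j)}\|\nu^n).$$
Apply Lemma 5 to each $\mu=\mu^{(j)}$. Data processing gives $D(Q\|\mu)\le n\tau(K)$. By the Gibbs variational inequality,
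$$D_\alpha(\mu\|\nu^n)=\tfrac1s\log\mathbb E_\mu(\mu/\nu^n)^s\ge\mathbb E_Q\log\frac\mu{\nu^n}-\frac{D(Q\|\mu)}s\ge\mathbb E_\mu\phi-\frac{n\tau(K)}s .$$
Thus $\log M\ge\mathbb E_P\phi-n\tau(K)/s-o(n)$.

For small fixed $t>0$, the variational inequality and (6) give
$$\mathbb E_P\phi\ge-\tfrac1t\big(D(P\|\nu^n)+\log\mathbb E_{\nu^n}e^{-t\phi}\big)=n\big(F(K)-O(t)\big)-o(n).$$
Let $n\to\infty$ and then $t\to0$.

(b) Let $W$ be feasible for $G_n(e^{-nE})$, with all $p_w>0$. Almost everywhere, $p_wP_w\le\nu^n$ and $p_w\mu_{w,i}\le\nu_i^n$, where $\nu_i$ is the law of $X_i$. Hence Lemma 5 applies to $\mu_w$ and gives a coupling $Q_w\ll\mu_w$.

Let $\bar P,\bar\mu,\bar Q$ be the joint laws $p_wP_w$, $p_w\mu_w$, $p_wQ_w$. Under each of them, $\mathbf X_i\sim\nu_i^n$. Choose a constant $c$ such that $U=c(n+|\mathbf x|^2)$ bounds both $|\phi|$ and $\log(\prod_i\nu_i^n/\nu^n)$. Then $\|U\|_{L^2}=O(n)$ under all three laws.

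Let $\mathcal B=\{(w,\mathbf x):\mu_w(\mathbf x)>4P_w(\mathbf x)\}$. The inequality $D(P\|\mu)\ge\int(\sqrt P-\sqrt\mu)^2$ gives $\bar\mu(\mathcal B)\le4e^{-nE}$. Fix $\tau(K)<E'<E$. The laws $Q_w$ and $\mu_w$ are images of $\varphi_K^n$ and $\varphi_S^n$ under the same map. Therefore, by the law of large numbers,
$$\bar Q(\mathcal B)\le e^{nE'}\bar\mu(\mathcal B)+\Pr_{\varphi_K^n}\big(\varphi_K^n/\varphi_S^n>e^{nE'}\big)\longrightarrow0 .$$

Off $\mathcal B$ we have $\log(\mu_w/\nu^n)\le\log(4/p_w)$. On $\mathcal B$ we have $\log(\mu_w/\nu^n)\le k\log(1/p_w)+U$. With $q_w=\bar Q(\mathcal B\mid W=w)$, Lemma 5 now gives
$$\mathbb E_{\mu_w}\phi\le(1+kq_w)\log\frac1{p_w}+\log4+\mathbb E_{Q_w}[U1_{\mathcal B}].$$
Fix $\eta>0$, multiply by $p_w$, and sum over those $w$ with $q_w\le\eta$:
$$(1+k\eta)H(W)\ge\mathbb E_{\bar\mu}\phi-\mathbb E_{\bar\mu}[U1_{\{q_W>\eta\}}]-\mathbb E_{\bar Q}[U1_{\mathcal B}]-\log4 .$$
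Since $\Pr(q_W>\eta)\le\bar Q(\mathcal B)/\eta\to0$, both terms containing $U$ are $o(n)$ by Cauchy–Schwarz. Cauchy–Schwarz and Pinsker's inequality also give
$$|\mathbb E_{\bar\mu}\phi-\mathbb E_{\bar P}\phi|\le O(n)\,\|\bar\mu-\bar P\|_1^{1/2}=o(n).$$
By (6), $\mathbb E_{\bar P}\phi=nF(K)$. Let $n\to\infty$ and then $\eta\to0$. ∎

## 3. Upper bounds

Call a Borel function $u(v,x)$ *tame* if it is $C^1$ in $x$ and $|u|+|\nabla_xu|\le c(1+|v|^2+|x|^2)$ for some $c$. Call it *separable* if it is a sum of tame functions $u_i(v,x_i)$, one for each terminal.

An *auxiliary* is a sub-Gaussian random vector $V$, with conditional densities $p_v$ for $X$, such that $\mathbb Ep_V(x)=\nu(x)$ for all $x$ and $\log p_v(x)$ is tame.

### 3.1 Truncation and covering

Fix an auxiliary, $\eta>0$, and a finite list of tame functions $u_j$. Append $|x_1|^2,\dots,|x_k|^2$ to the list. Put $\delta=n^{-3}$ and $\chi(y)=\min\{1,\max\{-y,0\}\}$. With $p_{\mathbf v}=\bigotimes_tp_{v(t)}$, define the density
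$$\mu_{\mathbf v}(\mathbf x)=\frac{p_{\mathbf v}(\mathbf x)}{b(\mathbf v)}\prod_j\chi\Big(\sum_{t=1}^n u_j(v(t),x(t))-n\mathbb Eu_j(V,X)-n\eta\Big),\tag{9}$$
where $b(\mathbf v)$ is the normalizing constant.

By Chernoff's bound, $\mathbb E[1-b(\mathbf V)]$ and $\Pr(|\mathbf V|>n)$ are exponentially small. So for large $n$ the event $\{b(\mathbf V)\ge1-\delta,\ |\mathbf V|\le n\}$ has probability at least $1-\delta$. From now on, condition $\mathbf V$ on this event. Then
$$\mu_{\mathbf v}\le2p_{\mathbf v},\qquad \mathbb E\mu_{\mathbf V}\le(1+3\delta)\nu^n.\tag{10}$$
The ratio $\mu_{\mathbf v}/\nu^n$ vanishes outside $\{|\mathbf x|\le n\}$. By tameness it is $e^{O(n^2)}$-Lipschitz, uniformly in $\mathbf v$. If each $p_v$ is a product law and each $u_j$ involves only one terminal, then $\mu_{\mathbf v}$ is a product law.

**Lemma 7.** Let $P_{\mathbf v}=f_{\mathbf v}\nu^n$ be probability densities. Suppose that $f_{\mathbf v}$ vanishes outside $\{|\mathbf x|\le n\}$, is $e^{O(n^2)}$-Lipschitz, and satisfies $f_{\mathbf v}\le e^{nR}$ and $\mathbb Ef_{\mathbf V}\le1+5\delta$. Let $M=\lceil e^{n(R+\eta)}\rceil$. For large $n$:

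(i) Some mixture $P=\frac1M\sum_{j=1}^MP_{\mathbf v_j}$ satisfies $P\le(1+7\delta)\nu^n$.

(ii) There is a discrete $W$ with $H(W)\le\log M+O(1)$ such that each conditional law of $\mathbf X\sim\nu^n$ given $W$ is either some $P_{\mathbf v_j}$ or a product law.

*Proof.* (i) Draw the $\mathbf v_j$ independently. At a fixed $\mathbf x$, Bernstein's inequality bounds the probability that $P/\nu^n>1+6\delta$ by $\exp(-\delta^2e^{n\eta}/5)$. The Lipschitz bound gives a net of the ball, of size $e^{O(n^3)}$, that determines $P/\nu^n$ to within $\delta$. Take a union bound over this net.

(ii) Put $\beta=7\delta$ and write $\nu^n=(1-\beta)P+\beta r$. Then $r$ is a probability density, $r\le\nu^n/\beta$, and $|\nabla r(\mathbf x)|\le e^{O(n^2)-c|\mathbf x|^2}$ almost everywhere, for some $c>0$.

Let $r_\ell(\mathbf x)$ be the infimum of $r$ on the dyadic cube of side $2^{-\ell}$ containing $\mathbf x$, and let $r_{-1}=0$. The sum $r=\sum_{\ell\ge0}(r_\ell-r_{\ell-1})$ expresses $r$ as a mixture of uniform laws on cubes, which are product laws. By the gradient bound, the level $\Lambda$ of the random cube satisfies
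$$\Pr(\Lambda>\ell)=\int(r-r_\ell)\le2^{-\ell}e^{O(n^2)}.$$
Hence $\mathbb E\Lambda=O(n^2)$ and $H(\Lambda)=O(\log n)$.

The random cube is specified by $\Lambda$, the unit cube containing it, and $nd\Lambda$ further bits. The unit cube has entropy $O(n\log n)$, because $\int|\mathbf x|^2r=O(n^4)$. So the random cube has entropy $O(n^3)$.

Let $W$ be the index $j$ with probability $1-\beta$, and the random cube otherwise. Then $H(W)\le\log2+\log M+\beta\,O(n^3)=\log M+O(1)$. ∎

We will use the standard fact that $D(P\|\mu)$ is minimized over product laws $\mu$ by the product of the marginals of $P$.

**Proposition 8.** Take an auxiliary with product densities $p_v$. Let $u$ be separable, and put $R=\mathbb Eu(V,X)$.

(a) If $\log(p_v/\nu)\le u$, then $T_\infty\le R$ and $\limsup_n G_n(0)/n\le R$.

(b) Suppose $\log(p_v/\nu)\le u+\frac1s\log g_v$, where $0<s<\infty$, $\log g_v(x)$ is tame, and $\int g_vp_v=1$. Then $T_{1+s}\le R$, and $\limsup_nG_n(e^{-nE})/n\le R+E/s$ for $0<E<\infty$.

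*Proof.* Use (9) with the $k$ summands of $u$, so that each $\mu_{\mathbf v}$ is a product law.

(a) We have $\mu_{\mathbf v}/\nu^n\le2e^{n(R+k\eta)}$. Apply Lemma 7 and let $\eta\to0$.

(b) Now, with $g_{\mathbf v}(\mathbf x)=\prod_tg_{v(t)}(x(t))$,
$$\mu_{\mathbf v}/\nu^n\le2e^{n(R+k\eta)}g_{\mathbf v}^{1/s}.\tag{11}$$

To bound $G_n$, let $P_{\mathbf v}$ be proportional to $\mu_{\mathbf v}\,\chi(\log g_{\mathbf v}-n(E+\eta))$. By (10) and Markov's inequality, this cutoff removes mass at most $2e^{1-n(E+\eta)}$. Hence, for large $n$,
$$D(P_{\mathbf v}\|\mu_{\mathbf v})\le e^{-nE},\qquad P_{\mathbf v}/\nu^n\le4e^{n(R+k\eta+(E+\eta)/s)}.$$
The other hypotheses of Lemma 7 hold by (10) and tameness. Apply part (ii) and let $\eta\to0$.

To bound $T_\alpha$, take $M=\lceil e^{n(R+(k+1)\eta)}\rceil$ independent copies $f_j$ of $\mu_{\mathbf V}/\nu^n$, with average $\bar f$. By (10) and (11), $\int f_j^\alpha\,d\nu^n\le2^\alpha e^{sn(R+k\eta)}$. Put
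$$\Omega=\mathbb E\int\bar f^\alpha\,d\nu^n=\mathbb E\int f_1\bar f^s\,d\nu^n\in[1,\infty).$$
Write $\bar f=f_1/M+f'$, where $f'\le\bar f$ is independent of $f_1$. For each $\zeta>0$ there is $c_\zeta$ with $(x+y)^s\le c_\zeta x^s+(1+\zeta)y^s$ for all $x,y\ge0$. Using (10) and Jensen's inequality, we obtain
$$\Omega\le c_\zeta2^\alpha e^{-sn\eta}+(1+\zeta)(1+3\delta)\,\Omega^{s/\alpha}.$$
Thus $\limsup_n\Omega^{1/\alpha}\le1+\zeta$ for every $\zeta$, so $\Omega\to1$. Some sequence of codebooks therefore has $D_\alpha\to0$. ∎

### 3.2 Two consequences

**Corollary 9.** For $S\in\mathcal S$ and $0<s,E<\infty$,
$$T_{1+s}\le\Phi_s(S),\qquad \limsup_nG_n(e^{-nE})/n\le\Phi_s(S)+E/s .$$

*Proof.* The maximizer $K$ in $\Phi_s(S)$ is positive definite. Stationarity in its off-diagonal blocks says that
$$N:=K^{-1}+sA\ \text{ is block diagonal, so }N=[K^{-1}].\tag{12}$$
Take $V\sim N(0,\Sigma-S)$, $p_v(x)=\varphi_S(x-v)$, and $g_v(x)=\varphi_K(x-v)/\varphi_S(x-v)$. By (12), the quadratic polynomial $u=\log(p_v/\nu)-\frac1s\log g_v$ is separable.

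The mean of $u$ is therefore unchanged if the independent noise $X-V$ is given covariance $K$ instead of $S$. Under that law, $\log(p_V/\nu)$ has mean $F(K)$ and $\log g_V$ has mean $\tau(K)$. So $\mathbb Eu=\Phi_s(S)$, and Proposition 8(b) applies. ∎

**Corollary 10.** Take an auxiliary with product densities $p_v$, having means $y_v=O(1+|v|)$ and covariances $S_v$. Let $L_v\succeq A$ be block diagonal, bounded and Borel in $v$. Then $T_\infty$ and $\limsup_n G_n(0)/n$ are both at most
$$I(X;V)+\tfrac12\mathbb E\operatorname{tr}(L_VS_V).$$

*Proof.* The function $u=\log(p_v/\nu)+\frac12(x-y_v)^{\mathsf T}(L_v-A)(x-y_v)$ is separable, dominates $\log(p_v/\nu)$, and has the stated mean. Apply Proposition 8(a). ∎

## 4. Proofs of Theorems 1–3

### Proof of Theorem 3(a)

Corollary 9 gives $T_\alpha\le\Gamma_\alpha$. By Proposition 6(a), it suffices to find a certified $K$ with $F(K)-\tau(K)/s=\Gamma_\alpha$.

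For each block-diagonal $S\succ0$, the objective defining $\Phi_s(S)$ has negative definite Hessian in the off-diagonal blocks of $K$. By the implicit function theorem, its unique maximizer depends smoothly on $S$. With $N$ as in (12),
$$\nabla\Phi_s(S)=\tfrac1{2s}\big(N-(1+s)S^{-1}\big).$$
Since $\Phi_s(S)\ge F(S)\to\infty$ as $\det S\to0$, the infimum over $\mathcal S$ is attained. Fix a minimizer $S$ and its maximizer $K$.

The affine constraint $S\preceq\Sigma$ is strictly feasible. The Karush–Kuhn–Tucker conditions therefore give $\Theta\succeq0$ with
$$\Theta(\Sigma-S)=0,\qquad s[\Theta]=(1+s)S^{-1}-N .$$
Thus $B=A+[\Theta]=\frac1s\big((1+s)S^{-1}-K^{-1}\big)$, and $[BK]=I$.

It remains to show $B\succeq0$. Since $J\preceq S^{-1}$,
$$K^{-1}=N-sA\ \succeq\ N':=N-sS^{-1}+s[J].$$
The minimum of $x^{\mathsf T}K^{-1}x$ with the block $x_i$ fixed is $x_i^{\mathsf T}S_i^{-1}x_i$. This first shows that $N\succeq S^{-1}$. Because $s\le1$, it follows that $N'\succeq0$.

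The matrix $N'$ is block diagonal, so $x^{\mathsf T}K^{-1}x\ge x_i^{\mathsf T}N_i'x_i$. Minimizing again with $x_i$ fixed gives $S^{-1}\succeq N'$. This is the inequality $[\Theta]\succeq[J]$. Hence $B\succeq J\succ0$. ∎

### Proof of Theorem 3(b)

All quantities involved are invariant under invertible linear maps at the terminals, so we work in layer coordinates. Call $K$ *invariant* if it has no entries between different layers and each layer is invariant under its group.

Any $K\succeq0$ with $[K]=S_*$ can be made invariant by averaging, first over sign changes of whole layers and then over the groups. This preserves $[K]$ and $F(K)$. It does not increase $\tau(K)$, because $\log\det$ is concave.

*Every invariant $K\succ0$ with $[K]=S_*$ is certified.* It suffices to check this in one layer. Let $\lambda$ be the least eigenvalue of its covariance, and let $\Pi$ be the projection onto the corresponding eigenspace. By transitivity, $\Pi$, $J$ and $AK$ have constant diagonals. Denote the last two constants by $\iota$ and $\kappa$. Since $J\preceq I/\lambda$,
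$$k\kappa=\operatorname{tr}(JK)-k\lambda\iota\le k-k\lambda\iota.$$
So $\theta:=(1-\kappa)/\lambda\ge\iota>0$. Let $\Theta$ be the multiple of $\Pi$ with diagonal $\theta$. Then $B=A+\theta I\succeq J$, and all of (5) holds.

*Finite orders.* Proposition 6(a) and Corollary 9 now give
$$\Phi_s(S_*)\le\widetilde T_\alpha\le T_\alpha\le\Gamma_\alpha\le\Phi_s(S_*).$$

*Order $\infty$.* Replacing $K$ by $(1-t)K+tS_*$ shows that $\Phi_s(S_*)\uparrow\Phi_\infty(S_*)$ as $s\to\infty$. By monotonicity in the order, $\widetilde T_\infty$ and $\Gamma_\infty$ are at least $\Phi_\infty(S_*)$.

Apply Corollary 10 with $V\sim N(0,\Sigma-S_*)$, $p_v=\varphi_{S_*}(\cdot-v)$ and $L_v=S_*^{-1}-[J]\succeq A$. It bounds $T_\infty$ and $\limsup G_n(0)/n$ by
$$\tfrac12\log\frac{\det\Sigma}{\det S_*}+\tfrac12\big(d-\operatorname{tr}(JS_*)\big).\tag{13}$$
This equals $F(K_0)$, where in each layer $K_0$ is the multiple of $\Pi$ with diagonal $\lambda$. So (13) is at most $\Phi_\infty(S_*)$, and the bounds agree.

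*Formula (3).* Let $K$ be an invariant maximizer in (3). For $0<t<1$, the matrix $K_t=(1-t)K+tS_*$ is certified and has $\tau(K_t)<E$. Proposition 6(b), followed by $t\to0$, gives the lower bound.

For $E=\infty$, the upper bound is (13). For $E<\infty$, apply Corollary 9 with exponents decreasing to $E$. This gives
$$\limsup_nG_n(\varepsilon_n)/n\le\inf_{s>0}\big(\Phi_s(S_*)+E/s\big).\tag{14}$$
On $\{[K]=S_*\}$, the function $F$ is affine and $\tau$ is convex, with $\tau(S_*)=0<E$. By Lagrange duality, the right side of (14) equals the maximum in (3). ∎

### Proofs of Theorems 1 and 2

Appending independent coordinates to one terminal changes none of $G_n$, $T_\alpha$, $\widetilde T_\alpha$, since these coordinates can be generated locally or discarded. So we may assume $X$ and $Y$ have equal dimensions. In canonical coordinates the pair is homogeneous, with layers $\left(\begin{smallmatrix}1&\rho_j\\\rho_j&1\end{smallmatrix}\right)$.

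An invariant $K$ with $[K]=S_*$ has layers $(1-\rho_j)\left(\begin{smallmatrix}1&-r_j\\-r_j&1\end{smallmatrix}\right)$, where $|r_j|\le1$. For it,
$$F(K)=C_0+\sum_ja_jr_j,\qquad \tau(K)=-\tfrac12\sum_j\log(1-r_j^2).$$
Maximizing $F-\tau/s$ gives $r_j=sa_j(1-r_j^2)$. Theorem 3(b) therefore yields Theorem 2. It also yields Theorem 1 when $E>0$, in which case $\gamma=0$.

Now let $E=0$. By the results of [1] stated in §1.1, every feasible $W$ satisfies
$$H(W)\ge I(X^n,Y^n;W)\ge nC_{\varepsilon_n/n}=n(C_\gamma+o(1)).$$
If $\gamma=0$, the matching upper bound follows from (14), which also holds for $E=0$, because $\Phi_s(S_*)\to C_0$ as $s\to0$.

If $\gamma>0$, take $0<\gamma'<\gamma$ and a Gaussian auxiliary attaining $C_{\gamma'}$. Let $p_v'$ be the product of the marginals of $p_v$. Use (9) with the functions $\log(p_v/\nu)$ and $\log(p_v/p_v')$, and with $\eta<\gamma-\gamma'$. For large $n$,
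$$\mu_{\mathbf v}\le2e^{n(C_{\gamma'}+\eta)}\nu^n,\qquad D(\mu_{\mathbf v}\|p'_{\mathbf v})\le n(\gamma'+\eta)+\log2\le\varepsilon_n.$$
Apply Lemma 7(ii), then let $\eta\to0$ and $\gamma'\to\gamma$. ∎

## 5. Proof of Theorem 4

We construct a source whose best Gaussian auxiliary can be improved by occasionally withholding part of it.

**The source.** Put $\varrho=e^8$, fix an integer $m\ge\varrho^2$, and set $t=(5m-1)/4$. For an integer $q$, sufficiently large in terms of $m$, put
$$m_1=100t+19q,\qquad m_2=100t+36q,\qquad w=27t+6.84\,q .$$
There are $k=m+m_1+m_2$ scalar terminals. Write $x=(a,b,c)\in\mathbb R^m\times\mathbb R^{m_1}\times\mathbb R^{m_2}$. Let $\bar a,\bar b,\bar c$ be the coordinate averages, and put $z=9\bar b-8\bar c$. A triple of numbers denotes a vector that is constant on each group. Define symmetric matrices by
$$x^{\mathsf T}Ax=\frac{|a|^2}{4m}-\frac m4\bar a^2+2t\bar az+2w\bar b\bar c,$$
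$$J=A+\operatorname{diag}\Big(\frac12,\ 1-\frac{9w}{8m_1},\ 1-\frac{8w}{9m_2}\Big).$$
The matrix $A$ has zero diagonal.

As $q\to\infty$, we have $w/m_1\to0.36$ and $w/m_2\to0.19$. The $a$-block of $J$ is at least $I/4$. The $(b,c)$-block is at least $I/5$, since $2w|\bar b\bar c|\le\frac w{m_1}|b|^2+\frac w{m_2}|c|^2$. The block joining them has norm $O(q^{-1/2})$. So $J\succ0$, and we set $\Sigma=J^{-1}$.

Put
$$\xi=(0,\,0.8,\,0.9),\quad L=\operatorname{diag}(1,\,0.36,\,0.19),\quad L'=\operatorname{diag}\Big(\frac1{4m},\frac{w+13m}{m_1},\frac w{m_2}\Big).$$
Using $0.36\,m_1=w+9t$ and $0.19\,m_2=w-8t$, direct substitution gives
$$A\mathbf 1=L\mathbf 1,\qquad J\xi=\xi,\qquad L_{ii}+\xi_i^2=1.\tag{15}$$
From $|a|^2\ge m\bar a^2$ and its analogues for $b$ and $c$, for large $q$ we obtain
$$x^{\mathsf T}(I-J)x\ge\tfrac14|a|^2-2t\bar az+\tfrac w{72}z^2\ge\tfrac18|a|^2,\tag{16}$$
$$x^{\mathsf T}(L-A)x\ge t(\bar a-z)^2+(w-72t)(\bar b-\bar c)^2\ge0,\tag{17}$$
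$$x^{\mathsf T}(L'-A)x\ge-\tfrac{4t^2}mz^2+13m\bar b^2+w(\bar b-\bar c)^2\ge0.\tag{18}$$
The last inequality uses $4t^2/m\le6.25\,m$ and $z^2\le2\bar b^2+128(\bar b-\bar c)^2$.

**Gaussian auxiliaries.** Put $R_*=\frac12(\log\det\Sigma+\operatorname{tr}L)$. Let $S=\operatorname{diag}(\sigma_i^2)\in\mathcal S$, with $\sigma_i>0$. Then $\sigma_i^2\le1/J_{ii}$ and $\xi^{\mathsf T}S\xi\le\xi^{\mathsf T}\Sigma\xi=|\xi|^2$. Hence $2F(\sigma\sigma^{\mathsf T})\ge\log\det\Sigma+\psi(\sigma)$, where
$$\psi(\sigma)=-2\sum_i\log\sigma_i+\sigma^{\mathsf T}A\sigma+\sum_i\xi_i^2(\sigma_i^2-1).$$
The box $\{0<\sigma_i\le J_{ii}^{-1/2}\}$ contains $\mathbf 1$, and on it the Hessian of $\psi$ is at least $2J$. By (15), $\nabla\psi(\mathbf 1)=0$. Therefore $\psi\ge\psi(\mathbf 1)=\operatorname{tr}L$ on the box, and $\Gamma_\infty\ge R_*$.

For $0<\eta<1$, the matrix $K=(1-\eta)\sigma\sigma^{\mathsf T}+\eta S$ has $F(K)\ge R_*-O(\eta)$ and $\tau(K)\le\frac k2\log\frac1\eta$, uniformly in $S$. So also $\liminf_{\alpha\to\infty}\Gamma_\alpha\ge R_*$.

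**A better auxiliary.** We have $\Sigma-I\succeq I-J$. By (16), we can therefore write $X=V_1+U+Z$ with independent Gaussian summands, where $Z\sim N(0,I)$ and $U$ has law $N(0,I_m/8)$ on the first group and is zero elsewhere.

For some $\beta\in(0,1)$, the law of $U$ dominates $\beta$ times the uniform law on $[-\varrho,\varrho]^m$. So there is a Bernoulli($\beta$) variable $\Xi$, with $(U,\Xi)$ independent of $(V_1,Z)$, such that $U$ is uniform on this cube given $\Xi=1$. Define
$$V=\begin{cases}(0,\ V_1+U),&\Xi=0,\\ (1,\ V_1),&\Xi=1.\end{cases}$$

Given $V$, the coordinates of $X$ are independent. Each is a translate of either $N(0,1)$ or $N(0,1)*\mathrm{Unif}[-\varrho,\varrho]$. The log-density of the latter has derivative bounded in absolute value by $|y|+\varrho$ at $y$, so $\log p_v$ is tame. Its entropy is at least $\log(2\varrho)$. Hence
$$I(X;V)\le\tfrac12\log\det\Sigma-\beta m\log\frac{2\varrho}{\sqrt{2\pi e}}\le\tfrac12\log\det\Sigma-7\beta m .$$

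By (17) and (18), we may apply Corollary 10 with $L_v=L$ when $\Xi=0$ and $L_v=L'$ when $\Xi=1$. In the first case,
$$\operatorname{tr}(L_vS_v)=\operatorname{tr}L=2w+m+t\ge2w+2m .$$
In the second case,
$$\operatorname{tr}(L_vS_v)=\tfrac14\big(1+\varrho^2/3\big)+2w+13m\le\operatorname{tr}L+12m .$$
Thus $T_\infty$ and the exact common information are both at most
$$R_*-7\beta m+6\beta m<R_*.$$
Since $T_\alpha\le T_\infty$, the theorem follows. ∎

**What remains open.** The example uses very many terminals. I do not know whether three suffice, or how far beyond $\alpha=2$ Theorem 3(a) extends.
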